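# Sharp regularity of fractional Brownian stochastic currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact almost sure Sobolev regularity and the exact Watanabe regularity of the Skorohod current of an $N$-parameter fractional Brownian sheet in $\mathbb R^d$, for all Hurst indices in $[1/2,1)$, endpoints included. This improves the theorem of Flandoli and Tudor in one range of parameters and corrects it in another. We also answer a question of Grothaus, da Silva, Suryawan and Ullrich. Finally, for fractional Brownian motion in dimension $d\ge2$, we prove the necessity conjectured by Flandoli, Gubinelli and Russo.

## 1. Introduction

### 1.1 The current

Let $B=(B^1,\dots,B^d)$ have independent centred Gaussian components with covariances
$$R_l(s,t)=\prod_{j=1}^N\tfrac12\big(s_j^{2H_l}+t_j^{2H_l}-|s_j-t_j|^{2H_l}\big).$$
Unless stated otherwise, $1/2\le H_l<1$. Let $Q=[a,1]^N$ with $0\le a<1$; other time horizons reduce to this one by scaling. The Skorohod current $\xi=(\xi_1,\dots,\xi_d)$ is
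$$\xi_k(x)=\int_Q\delta_0(x-B_s)\,\delta B^k_s .$$
As in [FT], this expression has two readings.

*As a distribution in $x$*, $\xi_k$ is the random tempered distribution with $\xi_k(\varphi)=\int_Q\varphi(B_s)\,\delta B^k_s$. We measure it in the Sobolev spaces $\mathsf H^{-r}$, $r\in\mathbb R$, with squared norm $\int(1+|y|^2)^{-r}|\hat\xi_k(y)|^2dy$.

*For fixed $x$*, it is a chaos series. Let $p$ be the standard Gaussian density and $h_n$ the orthonormal Hermite polynomials for $p$. Put $\langle s\rangle=s_1\cdots s_N$ and $\sigma_l(s)=\langle s\rangle^{H_l}$. Then $\xi_k(x)=\sum_{\mathbf n\in\mathbb N_0^d}\xi_{k,\mathbf n}$, where
$$\xi_{k,\mathbf n}=\int_Qc_{\mathbf n}(s)\prod_lh_{n_l}\Big(\frac{B_s^l}{\sigma_l(s)}\Big)\delta B^k_s,\qquad c_{\mathbf n}(s)=\prod_l\frac{(ph_{n_l})(x_l/\sigma_l(s))}{\sigma_l(s)}.\tag{1.1}$$
A chaos series $\sum J_n$ belongs to the Watanabe space $\mathbb D^{-\alpha,2}$, $\alpha\in\mathbb R$, if $\sum(1+n)^{-\alpha}EJ_n^2<\infty$.

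### 1.2 Best previous results

* In the Brownian case the Sobolev exponent is $d/2$; see [FGGT] and [FT, Prop. 2]. The integrand $\delta_0(B_s)$ has sharp Watanabe exponent $d/2$; see for instance [BG].
* For $a=0$, $H_l>1/2$ and every $N$, Flandoli and Tudor [FT, Props. 3, 4] state that $\xi\in\mathsf H^{-r}$ when $r>\max_k(\frac d2-1+\frac1{2H_k})$. For $N=d=1$ they obtain $\xi(x)\in\mathbb D^{-\alpha,2}$ when $\alpha>\frac32-\frac1{2H}$ [FT, Prop. 6]. They conclude that the two regularities differ unless $H=1/2$.
* For $N=1$, a common index $H\in(0,1)$ and $x\neq0$, Grothaus, da Silva, Suryawan and Ullrich [GSSU] construct $\xi(x)$ as a Hida distribution. For $d=1$ they prove $\sum2^{-ns}EJ_n^2<\infty$ for all $s>0$. They leave open whether $\xi(x)\in L^2(\Omega)$.
* For $N=1$ and a common index $H\in(1/4,1)$, Flandoli, Gubinelli and Russo [FGR] show that $r>\frac d2-1+\frac1{2H}$ suffices for the *symmetric* (pathwise) current to lie in $\mathsf H^{-r}$. They conjecture that their sufficient conditions are necessary.

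### 1.3 New results

Put $q_{lm}=\min(1,H_l/H_m)$ and
$$r_k=\frac12\max_{1\le m\le d}\Big[\sum_lq_{lm}+\max\Big\{-\frac{N(2H_k-1)}{H_m},\ 2q_{km}-\frac N{H_m}\Big\}\Big],$$
$$r_k^0=\frac12\max_{1\le m\le d}\Big[\sum_lq_{lm}-\frac{2H_k}{H_m}\Big].$$
Let $r_k^*=r_k$ if $a>0$, and $r_k^*=\max(r_k,r_k^0)$ if $a=0$.

**Theorem 1.** If $r>r_k^*$, then $E\|\xi_k\|^2_{\mathsf H^{-r}}<\infty$. If $r\le r_k^*$, then almost surely $\xi_k\notin\mathsf H^{-r}$.

**Theorem 2.** If $a>0$ or $x\ne0$, then $\xi_k(x)\in\mathbb D^{-\alpha,2}$ if and only if $\alpha>r_k$. If $a=0$, then $\xi_k(0)$ belongs to no space $\mathbb D^{-\alpha,2}$.

For a common index $H$ and $a=0$, the Sobolev threshold is
$$r^*=\frac d2+\max\Big\{\frac N{2H}-N,\ \ 1-\frac N{2H},\ \ -1\Big\}.$$
The Watanabe threshold is the same expression without the entry $-1$. For $H>1/2$, the comparison with $r_{FT}=\frac d2-1+\frac1{2H}$ is as follows.

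| Parameters | Comparison | The statement of [FT] is |
|---|---|---|
| $N\ge3$, or $N=2$ and $H<3/4$ | $r^*<r_{FT}$ | strictly improved |
| $N=2$ and $H=3/4$ | $r^*=r_{FT}$ | shown to be sharp |
| $N=1$, or $N=2$ and $H>3/4$ | $r^*>r_{FT}$ | false, and corrected |

For example, if $N=3$, $d=1$ and $H>3/5$, the current is almost surely an $L^2$ function. The error in [FT] is in the term $B$ in the proof of Proposition 3: a product that does not vanish on the diagonal is counted as $|u-v|^{4H-2}$.

Contrary to the conclusion of [FT], the regularities in $x$ and in $\omega$ always coincide when $a>0$. When $a=0$ they can differ only through $r_k^0$, which comes from the faces of $Q$ on which $B$ vanishes.

The next two theorems include Hurst indices below $1/2$.

**Theorem 3.** Let $N=d=1$, $a=0$, $x\ne0$ and $0<H<1$, with $\xi(x)$ as in [GSSU]. Then
$$\xi(x)\in\mathbb D^{-\alpha,2}\iff\alpha>\max\Big\{\frac32-\frac1{2H},\,-\frac12\Big\}.$$
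In particular, $\xi(x)\in L^2(\Omega)$ if and only if $H<1/3$.

**Theorem 4.** Let $N=1$, $d\ge2$, $H_l=H\in(1/4,1)$ for all $l$, and $r\le\frac d2-1+\frac1{2H}$. Put
$$\eta_\varepsilon(\varphi)=\int_0^1\varphi(B_t)\cdot\frac{B_{t+\varepsilon}-B_{t-\varepsilon}}{2\varepsilon}\,dt,\qquad\varphi\in C_c^\infty(\mathbb R^d;\mathbb R^d).$$
If $P(A)>0$, there is no measurable $\eta:A\to\mathsf H^{-r}$ such that $\eta_\varepsilon(\varphi)\to\eta(\varphi)$ in probability on $A$ for every $\varphi$.

So the exponent of [FGR] is almost surely sharp, and the endpoint fails. The hypothesis $d\ge2$ is needed: for $d=1$ the symmetric current is the signed indicator of the interval between $0$ and $B_1$.

The main step is Proposition 7, which bounds the Fourier transform of the current from below on *every* event of positive probability.

## 2. Preliminaries

Fix $k$ and write $H=H_k$, $R=R_k$ and $\kappa=N(2H-1)$. Implicit constants may depend on $N,d,a,x$ and the Hurst indices. Put $\partial_s=\partial_{s_1}\cdots\partial_{s_N}$ and
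$$w_j=\log(s_j/t_j),\qquad |w|=\sum_j|w_j|,\qquad\Delta=\min(1,|w|),\qquad \mathsf d=\max(\langle s\rangle,\langle t\rangle)\,\Delta,$$
$$\rho=\rho(y)=\max\big(1,|y_1|^{1/H_1},\dots,|y_d|^{1/H_d}\big),\qquad L=\log(e\rho).$$
Since every $H_l<1$, we have $|y|/\rho\to0$ as $|y|\to\infty$.

We use the Mandelbrot–Van Ness representation with independent white noises $W^l$ on $\mathbb R^N$:
$$B^l_t=\int K_l(t,u)\,W^l(du),\qquad K_l(t,u)=C_l\prod_j\big[(t_j-u_j)_+^{H_l-1/2}-(-u_j)_+^{H_l-1/2}\big]\ge0.$$
Here $z_+^0=1_{z>0}$. Events are taken in the $\sigma$-field generated by $W$.

Write $K=K_k$ and $\dot K(s,u)=\partial_sK(s,u)=C\prod_j(s_j-u_j)_+^{H-3/2}$. Let $D$ and $\delta$ be the Malliavin derivative and divergence for $W^k$. For a process $X$ bounded in $\mathbb D^{1,2}$,
$$\int_QX_s\,\delta B^k_s=\delta\Big(\int_Q\dot K(s,\cdot)X_s\,ds\Big).$$
When $H=1/2$, both $\dot K(s,t)\,ds\,dt$ and $\partial_s\partial_tR\,ds\,dt$ mean the measure $dt$ on the diagonal, and $\partial_sR\,\partial_tR=0$ a.e.

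We use the duality $E[\delta(U)\bar Y]=E\langle U,DY\rangle$ and the identity
$$E[\delta(U)\overline{\delta(V)}]=E\langle U,V\rangle+E\iint D_uU(v)\,\overline{D_vV(u)}\,du\,dv\tag{2.1}$$
for $U,V\in\mathbb D^{1,2}(L^2)$; see [Nu, §1.3]. Since $\int\dot K(s,v)K(t,v)\,dv=\partial_sR(s,t)$, for $X_s=f_s(B_s)$ this gives
$$E\Big|\int_QX\,\delta B^k\Big|^2=\iint_{Q^2}\Big(E[X_s\bar X_t]\,\partial_s\partial_tR+E\big[\partial_kf_s(B_s)\overline{\partial_kf_t(B_t)}\big]\,\partial_sR\,\partial_tR\Big)ds\,dt.\tag{2.2}$$

Let $\gamma_l(s,t)=R_l(s,t)/(\sigma_l(s)\sigma_l(t))$ and $\chi_y(s,t)=Ee^{-iy\cdot(B_s-B_t)}$.

**Lemma 5.**

(i) $0<\gamma_l\le1$ and $1-\gamma_l\asymp\Delta^{2H_l}$. This part holds for all $H_l\in(0,1)$.

(ii) $0<\chi_y\lesssim e^{-c\rho\mathsf d}$. If $|w|\le(1+\rho\langle t\rangle)^{-1}$, then $\chi_y\gtrsim1$.

(iii) If $H>1/2$, then $\partial_sR\ge0$, $\partial_tR\ge0$, and
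$$\partial_s\partial_tR=C(\langle s\rangle\langle t\rangle)^{H-1}\prod_j|\sinh(w_j/2)|^{2H-2},\qquad\partial_sR\,\partial_tR\lesssim(\langle s\rangle\langle t\rangle)^{2H-1}e^{-(2-2H)|w|}.$$

*Proof.* (i) We have $\gamma_l=\prod_j\big(\cosh(H_lw_j)-\frac12|2\sinh(w_j/2)|^{2H_l}\big)$. Each factor is continuous, lies in $(0,1)$ for $w_j\ne0$, and tends to $0$ at infinity. Near $0$ it equals $1-(\frac12+o(1))|w_j|^{2H_l}$.

(ii) The variance of $B^l_s-B^l_t$ is
$$V_l=(\sigma_l(s)-\sigma_l(t))^2+2(1-\gamma_l)\sigma_l(s)\sigma_l(t)\ge(1-\gamma_l)\big(\sigma_l(s)^2+\sigma_l(t)^2\big).$$
Also $|\sigma_l(s)-\sigma_l(t)|\le\Delta\max(\sigma_l(s),\sigma_l(t))$. Hence $V_l\asymp\mathsf d^{2H_l}$.

Now $\chi_y=\exp(-\frac12\sum_l y_l^2V_l)$. The upper bound is trivial if $\rho=1$. Otherwise keep an index with $y_l^2=\rho^{2H_l}$ and use $z^{2H_l}\ge z-1$. For the lower bound, the hypothesis gives $\rho\mathsf d\le e$.

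(iii) It suffices to take $N=1$ and $s\le t$. Then $\partial_s\partial_tR=H(2H-1)(t-s)^{2H-2}$ and $t-s=2\sqrt{st}\,|\sinh(w/2)|$. Moreover
$$\partial_sR=H\big(s^{2H-1}+(t-s)^{2H-1}\big)\le2t^{2H-1},\qquad0\le\partial_tR=H\big(t^{2H-1}-(t-s)^{2H-1}\big)\le st^{2H-2}.\qquad\square$$

For $H>1/2$, $\lambda\ge0$ and $\beta\in\{0,2\}$, splitting the integrals at $|w|=1$ gives
$$\begin{aligned}\int_{\mathbb R^N}\Delta^\beta e^{-c\lambda\Delta}\prod_j|\sinh(w_j/2)|^{2H-2}\,dw&\lesssim(1+\lambda)^{-\kappa-\beta},\\ \int_{\mathbb R^N}\Delta^\beta e^{-c\lambda\Delta}e^{-(2-2H)|w|}\,dw&\lesssim(1+\lambda)^{-N-\beta}.\end{aligned}\tag{2.3}$$

## 3. The Fourier transform: upper bound

Put $X_t=e^{-iy\cdot B_t}$ and $F_y=\int_QX_t\,\delta B_t^k$. By (2.2),
$$E|F_y|^2=\iint_{Q^2}\chi_y\,\big(\partial_s\partial_tR+y_k^2\,\partial_sR\,\partial_tR\big)\,ds\,dt.\tag{3.1}$$
The map $y\mapsto F_y$ is continuous in $L^2(\Omega)$ and has polynomial growth. A jointly measurable version is therefore almost surely a tempered distribution. By Fourier inversion and continuity of $\delta$ on $\mathbb D^{1,2}(L^2)$, this distribution is $\hat\xi_k$.

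Define
$$I_\nu=\int_Q\langle t\rangle^{2H-1}(1+\rho\langle t\rangle)^{-\nu}dt,\qquad\Psi(y)=I_\kappa+y_k^2\rho^{-N}.$$
If $a>0$, then $I_\nu\asymp\rho^{-\nu}$. If $a=0$, the image of Lebesgue measure under $t\mapsto\langle t\rangle$ has density $\log^{N-1}(1/z)/(N-1)!$ on $(0,1)$, so
$$I_\nu\asymp\begin{cases}\rho^{-\nu},&0\le\nu<2H,\\ \rho^{-2H}L^N,&\nu=2H,\\ \rho^{-2H}L^{N-1},&\nu>2H.\end{cases}\tag{3.2}$$

**Lemma 6.** $E|F_y|^2\lesssim\Psi(y)$.

*Proof.* If $H=1/2$, then $E|F_y|^2=|Q|=I_0$.

Let $H>1/2$. By symmetry, restrict (3.1) to $\langle s\rangle\le\langle t\rangle$, and substitute $ds=\langle s\rangle\,dw$. Lemma 5 and (2.3) with $\lambda=\rho\langle t\rangle$ give $E|F_y|^2\lesssim I_\kappa+J$, where
$$J=y_k^2\int_Q\langle t\rangle^{4H-1}(1+\rho\langle t\rangle)^{-N}dt.$$
If $a>0$ or $N<4H$, then $\langle t\rangle^{4H-1-N}$ is integrable on $Q$, so $J\lesssim y_k^2\rho^{-N}$.

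Otherwise $y_k^2\le\rho^{2H}$ gives $J\le I_{N-2H}$. If $N>4H$, then $I_{N-2H}\lesssim I_\kappa$ by (3.2). If $N=4H$, then necessarily $N=3$ and $H=3/4$, so $N-2H=\kappa$. $\square$

## 4. A lower bound on every event

**Proposition 7.** There is $c>0$ such that, for every event $A$,
$$\liminf_{|y|\to\infty}\frac{E[1_A|F_y|^2]}{\Psi(y)}\ge c\,P(A)^2.$$

We pair $F_y$ with a simpler variable $G_y$ and show that the pairing is asymptotically unchanged by Cameron–Martin shifts. This is a mixing property in the spirit of Rényi [Re]. Step 1 uses a form of Berman's local nondeterminism [Be].

*Proof.* Let $a'=(1+a)/2$, $Q_1=[a,a']^N$ and $Q_2=[a',1]^N$. Put
$$\theta(t)=\langle t\rangle^{H-1/2}(1+\rho\langle t\rangle)^{-\kappa/2},\qquad G_y=\delta(1_Q\theta X)+iy_k\int_{Q_2}X_t\,dt .$$

**Step 1: $\|G_y\|_{L^4}\lesssim\Psi(y)^{1/2}$.**

The variable $X_t$ depends only on the noise in $\{u_1\le t_1\}$. Thus $\delta(1_Q\theta X)$ is an Itô integral, the terminal value of a continuous martingale in $t_1$. Its real and imaginary parts have quadratic variation at most $\int_Q\theta^2=I_\kappa$. By the Burkholder–Davis–Gundy inequality, its $L^4$ norm is $O(I_\kappa^{1/2})$.

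It remains to prove
$$E\Big|\int_{Q_2}X_t\,dt\Big|^4\lesssim\rho^{-2N}.\tag{4.1}$$
We may assume $\rho=|y_l|^{1/H_l}$ for some $l$. For $t^1,\dots,t^4\in Q_2$ let $\Sigma=B^l_{t^1}+B^l_{t^2}-B^l_{t^3}-B^l_{t^4}$. The left side of (4.1) is at most $\int_{Q_2^4}\exp(-\frac12y_l^2\operatorname{Var}\Sigma)$.

By the spectral representation of one-parameter fractional Brownian motion, a function $f\in C_c^\infty(\mathbb R)$ with $f(0)=0$ has squared Cameron–Martin norm at most $C\int|\hat f(\omega)|^2|\omega|^{1+2H_l}d\omega$. For the sheet, the norm of a tensor product is the product of the norms.

Fix $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, and $f_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,1]$. Given $j$, order the $j$-th coordinates of the four points as $\tau_1<\dots<\tau_4$; ties form a null set. Let $(\tau,\ell)$ be either $(\tau_1,\tau_2-\tau_1)$ or $(\tau_4,\tau_4-\tau_3)$, so that $\ell\le1/2\le\tau$. The function
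$$f(t)=\phi\big((t_j-\tau)/\ell\big)\prod_{j'\ne j}f_0(t_{j'})$$
has norm $O(\ell^{-H_l})$. It equals $1$ at one of the four points and $0$ at the other three. The reproducing property and Cauchy–Schwarz give $1\le\|f\|^2\operatorname{Var}\Sigma$, so $\operatorname{Var}\Sigma\gtrsim\ell^{2H_l}$.

Averaging these $2N$ inequalities bounds the left side of (4.1) by
$$\Big(24\int_{0<\tau_1<\dots<\tau_4<1}e^{-c(\rho(\tau_2-\tau_1))^{2H_l}-c(\rho(\tau_4-\tau_3))^{2H_l}}\,d\tau\Big)^N\lesssim\rho^{-2N}.$$

**Step 2: $E[F_y\bar G_y]\gtrsim\Psi(y)$.**

We have $DX_t=-iy_kK(t,\cdot)X_t$. By (2.1) and duality,
$$E[F_y\bar G_y]=\iint_{Q^2}\chi_y\,d\mu_y,\tag{4.2}$$
where
$$d\mu_y=\Big(\theta(t)\dot K(s,t)+y_k^2\,\theta(t)K(s,t)\,\partial_sR(s,t)+y_k^2\,1_{Q_2}(t)\,\partial_sR(s,t)\Big)ds\,dt .$$
All three terms are nonnegative. Let $c_0>0$ be a small constant.

In the first term, keep only $t\in Q_1$ and $t_j\le s_j\le t_j\big(1+c_0/(1+\rho\langle t\rangle)\big)$ for all $j$. There $s\in Q$ and $\chi_y\gtrsim1$, and the integral of $\dot K$ in $s$ is a constant multiple of $\theta(t)$. This term therefore contributes at least $c\int_{Q_1}\theta^2\gtrsim I_\kappa$. For $a=0$, the last inequality follows from $\theta(t/2)\asymp\theta(t)$.

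In the third term, keep only $s,t\in Q_2$ with $0<t_j-s_j\le c_0/\rho$ for all $j$. There $\partial_sR\gtrsim1$ and $\chi_y\gtrsim1$. This contributes at least $cy_k^2\rho^{-N}$.

**Step 3: shifts.**

Fix $g\in C_c^\infty(\mathbb R^N;\mathbb R^d)$ and put $\mathcal E_g=\exp(W(g)-\frac12\|g\|_2^2)$. In this step constants may depend on $g$. We claim that
$$E[\mathcal E_gF_y\bar G_y]-E[F_y\bar G_y]=o(\Psi(y))\qquad(|y|\to\infty).\tag{4.3}$$

By the Cameron–Martin theorem, the first expectation is obtained by replacing $W$ with $W+g$. This replaces $B$ with $B+b$, where $b^l(t)=\int_{[0,t]}\dot b^l$. The density $\dot b^l(t)=\int\partial_tK_l(t,u)g_l(u)\,du$ is bounded on $[0,1]^N$; it equals $g_l(t)$ if $H_l=1/2$. The set $[0,s]\setminus[0,t]$ has volume at most $\langle s\rangle(1-e^{-|w|})$, so
$$|b(s)-b(t)|\lesssim\mathsf d(s,t).\tag{4.4}$$

Let $\tilde F,\tilde G$ be defined like $F_y,G_y$, with $\tilde X_t=e^{-iy\cdot b(t)}X_t$ in place of $X_t$. We use the shift rule
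$$\delta(U)(W+g)=\delta\big(U(W+g)\big)+\langle U(W+g),g\rangle.$$
It is immediate for elementary $U$, and extends to our integrands by approximating $X$ with step processes. It gives
$$F_y(W+g)=\tilde F+\int_Q\tilde X\,\dot b^k\,dt,\qquad G_y(W+g)=\tilde G+\int_Q\theta\tilde Xg_k\,dt.\tag{4.5}$$
Since $E[\tilde X_s\overline{\tilde X_t}]=\chi_ye^{-iy\cdot(b(s)-b(t))}$ has modulus $\chi_y$, Lemma 6 and Step 1 give $\|\tilde F\|_{L^2}+\|\tilde G\|_{L^2}\lesssim\Psi^{1/2}$.

We show next that the two Lebesgue integrals in (4.5) have second moment $o(I_\kappa)$. For the second one, the second moment is at most
$$C\iint_{Q^2}\theta(s)\theta(t)\chi_y\,ds\,dt\le CI_\kappa\sup_t\int_Q\chi_y(s,t)\,ds.$$
The supremum tends to $0$ by Lemma 5(ii), because $\mathsf d\gtrsim\langle s\rangle|s-t|$.

For the first one, the second moment is at most $C\iint\chi_y\,ds\,dt$. The region $|w|\le1$ contributes at most
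$$C\int_Q\langle t\rangle(1+\rho\langle t\rangle)^{-N}dt\le C\rho^{2H-2}I_\kappa.$$
The region $|w|>1$ contributes at most $C\big(\int_Qe^{-c\rho\langle t\rangle}dt\big)^2$. This is exponentially small if $a>0$. If $a=0$ it is $O(\rho^{-2}L^{2N-2})$, whereas $I_\kappa\gtrsim\rho^{-2H}$.

It follows that $E[\mathcal E_gF_y\bar G_y]=E[\tilde F\overline{\tilde G}]+o(\Psi)$.

Formula (4.2) holds for $\tilde F,\tilde G$ with the extra factor $e^{-iy\cdot(b(s)-b(t))}$. Also $\chi_y=\chi_{y/2}^4\lesssim\chi_{y/2}\,e^{-c\rho\mathsf d}$ and $\mu_y\lesssim\mu_{y/2}$. By (4.4),
$$\big|E[\tilde F\overline{\tilde G}]-E[F_y\bar G_y]\big|\lesssim\iint|y|\,\mathsf d\,\chi_y\,d\mu_y\lesssim\frac{|y|}\rho\iint\chi_{y/2}\,d\mu_{y/2}=\frac{|y|}\rho\,E[F_{y/2}\bar G_{y/2}].$$
By Cauchy–Schwarz the right side is $O(|y|\Psi(y)/\rho)=o(\Psi(y))$. This proves (4.3).

**Step 4: conclusion.**

By Lemma 6, Step 1 and Hölder's inequality, the variables $F_y\bar G_y/\Psi(y)$ are bounded in $L^{4/3}$. The variables $\mathcal E_g$ have mean $1$ and span a dense subspace of $L^4$. Hence (4.3) extends to
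$$E[1_AF_y\bar G_y]=P(A)\,E[F_y\bar G_y]+o(\Psi(y)).$$
The left side has modulus at most $C\,(E[1_A|F_y|^2])^{1/2}\,\Psi(y)^{1/2}$. Step 2 completes the proof. $\square$

**Lemma 8.** Let $\nu\ge0$ and $\iota\in\{0,1\}$. Then
$$\int_{\mathbb R^d}(1+|y|^2)^{-r}|y_k|^{2\iota}\rho^{-\nu}dy<\infty\iff2r>\Gamma:=\max_m\Big[\sum_lq_{lm}+2\iota q_{km}-\frac\nu{H_m}\Big].$$
The same holds with an extra factor $L^N$ in the integrand.

*Proof.* Consider the shell $\Lambda\le\max_l|y_l|<2\Lambda$, where $\Lambda=2^n$ and $n\ge1$. Split it into $O(n)$ pieces, on each of which $\rho\asymp\Lambda^\vartheta$ for some $\vartheta\in[1/\max H_l,\,1/\min H_l]$. On such a piece $|y_l|\lesssim\Lambda^{\min(1,\vartheta H_l)}$. The piece contributes $O(n^N\Lambda^{\Gamma(\vartheta)-2r})$, where
$$\Gamma(\vartheta)=\sum_l\min(1,\vartheta H_l)+2\iota\min(1,\vartheta H_k)-\nu\vartheta .$$
This function is piecewise linear with break points $1/H_m$, so its maximum on the interval is $\Gamma$. This proves convergence for $2r>\Gamma$.

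Conversely, let $m$ attain the maximum. The box $\prod_l[\Lambda^{q_{lm}},2\Lambda^{q_{lm}})$ lies in the shell, and $\rho\asymp\Lambda^{1/H_m}$ on it. It contributes at least $c\Lambda^{\Gamma-2r}$, which is not summable if $2r\le\Gamma$. $\square$

**Proof of Theorem 1.** If $a>0$, then $I_\kappa\asymp\rho^{-\kappa}$. If $a=0$, (3.2) gives
$$\rho^{-\kappa}+\rho^{-2H}\lesssim I_\kappa\lesssim(\rho^{-\kappa}+\rho^{-2H})L^N.$$
By Lemma 8, $\int(1+|y|^2)^{-r}\Psi(y)\,dy$ is finite exactly when $r>r_k^*$. Lemma 6 now gives the first assertion.

For the second we argue as in Jeulin's lemma [Je]. Let $r\le r_k^*$, and suppose that $A=\{\|\xi_k\|_{\mathsf H^{-r}}\le M\}$ has positive probability for some finite $M$. By Tonelli's theorem and Proposition 7,
$$M^2\ge\int(1+|y|^2)^{-r}E[1_A|F_y|^2]\,dy=\infty,$$
a contradiction. $\square$

## 5. Proof of Theorem 2

**Hermite estimates.** We need two classical bounds, uniform in $z\in\mathbb R$:
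$$|(ph_n)(z)|\lesssim(1+n)^{-1/4}e^{-z^2/8},\qquad h_n(z)^2+h_{n+1}(z)^2\gtrsim(1+n)^{-1/2}.\tag{5.1}$$
Recall that $h_{2n}(0)^2=\binom{2n}n4^{-n}\asymp(1+n)^{-1/2}$, $h_{2n+1}(0)=0$ and $h_n'=\sqrt n\,h_{n-1}$. The second bound follows from $(h_n^2+h_{n+1}^2)'=2zh_n^2$.

For the first, $\psi=h_ne^{-z^2/4}$ solves $\psi''+(n+\frac12-\frac{z^2}4)\psi=0$. Thus $\psi'^2+(n+\frac12-\frac{z^2}4)\psi^2$ has derivative $-z\psi^2/2$ and is largest at $0$. This gives $\psi^2\lesssim(1+n)^{-1/2}$ for $z^2\le2n+1$. For $z^2>2n+1$, use Cramér's inequality $\sup_{n,z}|\psi|<\infty$ [AS, 22.14.17] and $e^{-z^2/8}\le e^{-n/4}$.

**The coefficients.** Assume $a>0$ or $x\ne0$. Put
$$y=(\sqrt{n_1},\dots,\sqrt{n_d}),\qquad\pi_{\mathbf n}=\prod_l(1+n_l)^{-1/2},\qquad\Psi_*(y)=\rho^{-\kappa}+y_k^2\rho^{-N}.$$
Since $\kappa<N$, the function $\Psi_*$ changes by a bounded factor when $y$ moves by a bounded amount.

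The coefficient $c_{\mathbf n}(s)$ depends only on $u=\log\langle s\rangle$. By (5.1) and $(ph_n)'=-\sqrt{n+1}\,ph_{n+1}$,
$$|c_{\mathbf n}|+\frac{|\partial_uc_{\mathbf n}|}{1+|y|}\lesssim\pi_{\mathbf n}^{1/2}\langle s\rangle^{-d-1}\exp\Big(-\sum_l\frac{x_l^2}{8\sigma_l(s)^2}\Big)\lesssim\pi_{\mathbf n}^{1/2}.$$
Together with the second bound in (5.1), this gives
$$c_{\mathbf n}^2\lesssim\pi_{\mathbf n},\qquad(c_{\mathbf n}(s)-c_{\mathbf n}(t))^2\lesssim\pi_{\mathbf n}(1+|y|)^2\Delta^2,\qquad\sum_{\epsilon\in\{0,1\}^d}c_{\mathbf n+\epsilon}^2\gtrsim\pi_{\mathbf n}\ \text{ on }Q_2.\tag{5.2}$$
These bounds hold for all $H_l\in(0,1)$.

**The chaos norms.** The variables $\xi_{k,\mathbf n}$ are orthogonal, and $\xi_{k,\mathbf n}$ lies in the chaos of order $1+\sum_l n_l$. Write $S_{\mathbf n}=E\xi_{k,\mathbf n}^2$. We claim that
$$S_{\mathbf n}\lesssim\pi_{\mathbf n}\Psi_*(y)\ \text{ for all }\mathbf n,\qquad\sum_{\epsilon\in\{0,1\}^d}S_{\mathbf n+\epsilon}\gtrsim\pi_{\mathbf n}\Psi_*(y)\ \text{ for large }|y|.\tag{5.3}$$

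If $H=1/2$, then $S_{\mathbf n}=\int_Qc_{\mathbf n}^2$ and $\Psi_*\asymp1$, so (5.3) follows from (5.2).

Let $H>1/2$. By (2.2), $S_{\mathbf n}=\iint c_{\mathbf n}(s)c_{\mathbf n}(t)\,dM_{\mathbf n}$, where $M_{\mathbf n}$ is the symmetric positive measure on $Q^2$ given by
$$dM_{\mathbf n}=\prod_l\gamma_l^{n_l}\Big(\partial_s\partial_tR+\frac{n_k\,\partial_sR\,\partial_tR}{\gamma_k\,(\langle s\rangle\langle t\rangle)^H}\Big)ds\,dt .$$
By Lemma 5(i), $\prod_l\gamma_l^{n_l}\lesssim e^{-c\rho\Delta}$. The same bound holds with $n_k$ replaced by $n_k-1$ when $n_k\ge1$. Lemma 5(iii), (2.3) and $\int_Q\langle t\rangle^{H-1}dt<\infty$ then give
$$\iint\Delta^\beta\,dM_{\mathbf n}\lesssim\rho^{-\beta}\Psi_*(y),\qquad\beta\in\{0,2\}.\tag{5.4}$$
The case $\beta=0$ proves the upper bound in (5.3).

For the lower bound, let $\rho$ be large, $t\in Q_2$, and $0<t_j-s_j<1/\rho$ for all $j$. Then $\prod_l\gamma_l^{n_l}\gtrsim1$ and $\partial_sR\,\partial_tR\gtrsim1$. So the marginal of $M_{\mathbf n}$ has density at least $c\Psi_*(y)$ on $Q_2$. By symmetry, (5.2) and (5.4),
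$$\begin{aligned}S_{\mathbf n}&=\iint c_{\mathbf n}(t)^2\,dM_{\mathbf n}-\frac12\iint(c_{\mathbf n}(s)-c_{\mathbf n}(t))^2\,dM_{\mathbf n}\\&\ge\Psi_*(y)\Big(c\int_{Q_2}c_{\mathbf n}^2-C\pi_{\mathbf n}\frac{(1+|y|)^2}{\rho^2}\Big).\end{aligned}\tag{5.5}$$
Sum this over the indices $\mathbf n+\epsilon$, and use (5.2) and $|y|/\rho\to0$. This proves (5.3).

**Summation.** The box $\prod_l[\sqrt{n_l},\sqrt{n_l+1}]$ has volume comparable to $\pi_{\mathbf n}$. By (5.3), $\xi_k(x)\in\mathbb D^{-\alpha,2}$ if and only if $\int(1+|y|^2)^{-\alpha}\Psi_*(y)\,dy<\infty$. By Lemma 8 this means $\alpha>r_k$.

Finally, let $a=0$ and $x=0$. Then $c_{\mathbf 0}(s)\gtrsim\langle s\rangle^{-H}$. By Lemma 5(iii), or directly if $H=1/2$, the kernel of the first chaos has squared norm
$$\iint c_{\mathbf 0}(s)c_{\mathbf 0}(t)\,\partial_s\partial_tR\,ds\,dt\gtrsim\int_{Q_1}\frac{dt}{\langle t\rangle}=\infty.\qquad\square$$

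## 6. Proof of Theorem 3

The $S$-transform of a random variable $Y$ is $g\mapsto E[Y\mathcal E_g]$, for Schwartz functions $g$. Put $b(t)=E[B_t\mathcal E_g]$. This is a $C^1$ function with $|b(t)|\le t^H\|g\|_2$. The current of [GSSU] is the Hida distribution with $S$-transform
$$\int_0^1t^{-H}p\Big(\frac{x-b(t)}{t^H}\Big)b'(t)\,dt=\sum_{n\ge0}\frac1{\sqrt{n!}}\int_0^1c_n(t)\,t^{-nH}\,b(t)^n\,b'(t)\,dt.$$
For $H\ge1/2$ it agrees with (1.1).

The heat equation for the Gaussian kernel gives
$$\frac d{dt}\big(c_n(t)t^{-nH}\big)=H\sqrt{(n+1)(n+2)}\;c_{n+2}(t)\,t^{-nH-1}.$$
The $S$-transform of $h_{n+1}(B_t/t^H)$ is $(b(t)/t^H)^{n+1}/\sqrt{(n+1)!}$. Integrate the $n$-th term by parts; there is no boundary term at $0$. The chaos of order $n+1$ is then $J_{n+1}=U_n-V_n$, where
$$U_n=\frac{c_n(1)}{\sqrt{n+1}}\,h_{n+1}(B_1),\qquad V_n=H\sqrt{n+2}\int_0^1t^{H-1}c_{n+2}(t)\,h_{n+1}(B_t/t^H)\,dt .$$

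Let $n$ be large and $\rho=n^{1/(2H)}$. By (5.2), $EU_n^2+EU_{n+1}^2\asymp n^{-3/2}$. Next,
$$EV_n^2=H^2(n+2)\iint c_{n+2}(s)c_{n+2}(t)\,dM,\qquad dM=(st)^{H-1}\gamma_1(s,t)^{n+1}ds\,dt.$$
On $\{s\le t\}$ we have $(st)^{H-1}ds\,dt=t^{2H-1}e^{-H|w|}dw\,dt$. Lemma 5(i) therefore gives $\iint\Delta^\beta dM\lesssim\rho^{-1-\beta}$ for $\beta\in\{0,2\}$. It also shows that the marginal of $M$ has density at least $c/\rho$ on $[1/2,1]$. Since $n/\rho^2\to0$, the bounds (5.2) and the identity in (5.5) yield
$$EV_n^2+EV_{n+1}^2\asymp n^{1/2}/\rho.$$
The cross term is of smaller order:
$$|E[U_nV_n]|\lesssim n^{-1/2}\int_0^1t^{H-1}\gamma_1(t,1)^{n+1}dt\lesssim n^{-1/2}/\rho.$$
Hence
$$EJ_{n+1}^2+EJ_{n+2}^2\asymp n^{-3/2}+n^{1/2-1/(2H)}.$$
Multiplying by $n^{-\alpha}$ and summing proves the theorem. $\square$

The decomposition $U_n-V_n$ is the spatial derivative of the Tanaka formula of [CNT], taken chaos by chaos. The value $1/3$ agrees with the known threshold for the derivative of fractional local time; see [JNP].

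## 7. Proof of Theorem 4

Take $B$ to be two-sided. The convention $B_t=0$ for $t<0$, used in [FGR], changes $\eta_\varepsilon(\varphi)$ by at most $\|\varphi\|_\infty\sup_{[-\varepsilon,0]}|B|$, which tends to $0$.

**The curl is conditionally Gaussian.** Let $\zeta_\varepsilon=\partial_1\eta_{\varepsilon,2}-\partial_2\eta_{\varepsilon,1}$ and $v=(-y_2,y_1,0,\dots,0)$. For $v\neq0$, the process $B^\perp=v\cdot B/|v|$ is a fractional Brownian motion independent of $y\cdot B$. Put $f_y(t)=1_{[0,1]}(t)e^{-iy\cdot B_t}$ and $k_\varepsilon=(2\varepsilon)^{-1}1_{[-\varepsilon,\varepsilon]}$. Then
$$\hat\zeta_\varepsilon(y)=i|v|\int(f_y*k_\varepsilon)\,dB^\perp .$$
Given $y\cdot B$, this is a Wiener integral. For deterministic $f$,
$$E\Big|\int f\,dB^\perp\Big|^2=C_H\int|\hat f(\omega)|^2|\omega|^{1-2H}d\omega.$$
By Plancherel's theorem, $\lambda_y(d\omega)=|\hat f_y(\omega)|^2d\omega/2\pi$ is a random probability measure. Put $\Theta_y=\int|\omega|^{1-2H}\lambda_y(d\omega)$.

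The mean measure $E\lambda_y$ has characteristic function
$$E\int f_y(t+h)\overline{f_y(t)}\,dt=(1-|h|)_+\,e^{-|y|^2|h|^{2H}/2}.$$
So it is the law of $\Phi+|y|^{1/H}Z$, where $\Phi$ and $Z$ are independent, $\Phi$ has density $(1-\cos\omega)/(\pi\omega^2)$, and $Z$ is symmetric $2H$-stable. It follows that
$$E\Theta_y=E\big|\Phi+|y|^{1/H}Z\big|^{1-2H}\lesssim(1+|y|)^{1/H-2}.$$
For $H\ge1/2$ this holds because both variables have bounded densities and $2H-1<1$. For $1/4<H<1/2$ it holds because both have a finite moment of order $1-2H<\min(1,2H)$.

Now $|\hat k_\varepsilon|\le1$ and $\hat k_\varepsilon\to1$ pointwise. By dominated convergence, $\zeta_\varepsilon$ converges to some $\zeta$ in $L^2(\Omega;\mathsf H^{-r'})$ for large $r'$. For a.e. $y$, conditionally on $y\cdot B$, the variable $\hat\zeta(y)$ is a centred Gaussian in $\mathbb C$ with second moment $2\pi C_H|v|^2\Theta_y$.

**The curl is rarely small.** Fix $\epsilon_0>0$. Since $Z$ has no atom at $0$, there is $M>1$ such that, for all large $|y|$,
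$$E\lambda_y\big\{\omega:\ |\omega|\,|y|^{-1/H}\notin[1/M,M]\big\}\le\epsilon_0/2.$$
By Markov's inequality, with probability at least $1-\epsilon_0$ the complementary set has $\lambda_y$-mass at least $1/2$. In that case $\Theta_y\ge(2M)^{-1}|y|^{1/H-2}$.

The real or the imaginary part of $\hat\zeta(y)$ carries at least half of the conditional variance. Hence there is $c(\epsilon_0)>0$ with
$$P\big(|\hat\zeta(y)|^2\ge c(\epsilon_0)|v|^2|y|^{1/H-2}\big)\ge1-2\epsilon_0$$
for a.e. large $y$.

Given an event $A$ with $P(A)>0$, take $\epsilon_0=P(A)/4$. Since $r\le\frac d2-1+\frac1{2H}$,
$$E\big[1_A\|\zeta\|^2_{\mathsf H^{-r-1}}\big]\ge c_A\int_{|y|\ge C_A}(y_1^2+y_2^2)\,|y|^{1/H-4-2r}dy=\infty.\tag{7.1}$$

Suppose that $\eta$ as in the theorem exists. Shrink $A$, keeping positive probability, so that $\|\eta\|_{\mathsf H^{-r}}$ is bounded on $A$. Testing against a countable dense family shows that $\zeta=\partial_1\eta_2-\partial_2\eta_1$ almost surely on $A$. Then $\|\zeta\|_{\mathsf H^{-r-1}}$ is bounded on $A$, contradicting (7.1). $\square$
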